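# A Short Proof of Asymptotic Optimality for Empty-car Routing

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper revisits the closed queueing network that Braverman, Dai, Liu and Ying use to model ridesharing. Their main results say that, in a large market, the stationary distribution concentrates at the fluid solution, and that the fluid-optimal static routing policy is asymptotically optimal among all state-dependent policies. We give a short, self-contained proof of both results. It rests on one exact identity for the system with $N$ cars: a chi-square-type distance between the state and the fluid solution has mean less than the number of stations. No fluid limit, recursion on the fleet size, or tail estimate is needed. The proof gives explicit error bounds and removes the positivity assumptions on the routing matrices, as those authors expected to be possible.

## 1. Introduction

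This paper concerns the ridesharing model of Braverman et al. (2019), in which $N$ cars serve $r$ regions. Ride requests at region $i$ form a Poisson process of rate $N\lambda_i>0$. A request that finds no idle car is lost. Otherwise it takes a car to region $j$ with probability $P_{ij}$. After a drop-off at $j$, the car is assigned to region $k$ with probability $Q_{jk}$. It waits where it is if $k=j$, and drives empty to wait at $k$ if not. Trips from $i$ to $j$, full or empty, take independent exponential times of rate $\mu_{ij}>0$. The operator chooses the routing policy $Q$, which may depend on the state of the system.

Braverman et al. (2019) show that, as $N\to\infty$, the best policy can be read off from a deterministic optimization problem. Their proof constructs a fluid limit through a reflection map, classifies its equilibria, proves global stability by a long case analysis, and interchanges the limits in time and in $N$. We replace these four steps by one finite sum.

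Their two-region example illustrates the idea. Let $\lambda=(2/3,1/3)$, $P_{12}=P_{21}=1$, $\mu_{ij}=1$, $Q_{12}=0$ and $Q_{21}=1/3$. Write $F_{ij}$ and $E_{ij}$ for the numbers of full and empty cars going from $i$ to $j$, and $E_{ii}$ for the number idle at $i$. The fluid solution puts fractions $1/2$, $1/3$ and $1/6$ of the fleet in $F_{12}$, $F_{21}$ and $E_{21}$. Our identity says that in steady state, for every $N$,

$$
\mathbb E\left[\frac{(F_{12}-N/2)^2}{N/2}+\frac{(F_{21}-N/3)^2}{N/3}+\frac{(E_{21}-N/6)^2}{N/6}+\frac{E_{11}}{3}\right]=4\,\mathbb P(E_{22}>0). \tag{1}
$$

The terms on the left are nonnegative and the right side is at most $4$. The state is therefore within $O(\sqrt N)$ of the fluid prediction in mean. The same calculation works in every network, whether cars are scarce, plentiful, or critically supplied.

### 1.1. Related Literature

Under static routing the network has a product-form stationary distribution (Gordon and Newell 1967, Baskett et al. 1975). The relation between its $N$-car and $(N-1)$-car versions is the arrival theorem that underlies mean value analysis (Reiser and Lavenberg 1980). We use both classical facts and include their short verification.

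The closest papers also use the product form to avoid fluid limits.

Banerjee et al. (2022) introduced this approach to large-market optimality. They compare the $N$-car and $(N-1)$-car state spaces through a weighted bipartite graph, and handle travel times with a further tail estimate. Benjaafar and Shen (2023) simplify the analysis for balanced networks, where all regions have equal availability, by using the mean value recursion in the fleet size.

Elmachtoub and Shi (2026) obtain tight guarantees for a static policy built by averaging an optimal dynamic one. They observe that the availabilities of the two policies differ by a common factor, which is a ratio of normalizing constants. They bound it by proving monotonicity properties, reducing to an extremal network, and estimating the ratio there. The same kind of factor appears in (10) below, and we average a dynamic policy in the same way in Appendix A.2.

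These three guarantees concern the objective value, whereas Theorem 1 also asks for the limit of the whole state. The classical route from a product form to such a limit is a Laplace-type asymptotic analysis, as in Pittel (1979). Our identity controls the objective value and the state together, at a fixed $N$. It needs none of the auxiliary estimates above. We do not claim the $N^{-1/2}$ rate as new, and we do not optimize constants.

We have not found the identity in the literature, but two degenerate cases are familiar. With only infinite-server stations, it is the formula for the mean of Pearson's chi-square statistic. With only $K$ equally loaded single-server stations, it gives the utilization $N/(N+K-1)$ (Zahorjan et al. 1982, Whitt 1984). Its derivation resembles that of the equipartition theorem in statistical mechanics.

### 1.2. Contributions

- We prove the stationary identity, Lemma 2. The key observation is that the complementarity constraint of the fluid-based optimization makes every term of the identity nonnegative.
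- We deduce Theorems 1 and 2 of Braverman et al. (2019) in full, including the strict upper bound for state-dependent policies. We assume only a single recurrent class.
- Separately, we give a short proof of their fluid stability theorem, with an exponential rate. The main results do not use it.

Section 2 states the main results. Their complete proof consists of Section 3 and Appendix A. Section 4 and Appendix B treat the fluid model, and Section 5 concludes.

### 1.3. Notation

We write $1(\cdot)$ for an indicator, $\delta_u$ for the $u$th unit vector, and $\Rightarrow$ for weak convergence. A dot denotes a time derivative.

## 2. The Ridesharing Optimization Problem

The state $(E,F)$ is a pair of $r\times r$ matrices of nonnegative integers whose entries sum to $N$. It evolves as a finite continuous-time Markov chain (CTMC), and each transition moves one car as in Table 1.

**Table 1.** Transitions of the CTMC. The matrix $Q$ is evaluated at the current state.

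| Event | Car moves from | to | Rate |
|---|---|---|---|
| Pickup | $E_{ii}$ | $F_{ij}$ | $N\lambda_iP_{ij}1(E_{ii}>0)$ |
| Drop-off | $F_{ij}$ | $E_{jk}$ | $\mu_{ij}F_{ij}Q_{jk}$ |
| End of an empty trip, $i\ne j$ | $E_{ij}$ | $E_{jj}$ | $\mu_{ij}E_{ij}$ |

When the CTMC has a single recurrent class, its stationary distribution is unique. We then write $(\bar E^{(N)},\bar F^{(N)})$ for the stationary state divided by $N$. The *availability* at region $i$ is $A_i^{(N)}=\mathbb P(\bar E^{(N)}_{ii}>0)$.

### 2.1. Main Results

Let $\mathcal T$ be the set of pairs of nonnegative $r\times r$ matrices whose entries sum to one. Given rewards $c_{ij}>0$, the fluid-based optimization problem is

$$\max_{q,\bar e,\bar f,\bar a}\quad U(\bar a)=\sum_{i,j}\bar a_i\lambda_iP_{ij}c_{ij} \tag{2a}$$

subject to, for all $i$ and $j$,

$$\lambda_iP_{ij}\bar a_i=\mu_{ij}\bar f_{ij}, \tag{2b}$$

$$\mu_{ij}\bar e_{ij}=q_{ij}\sum_k\mu_{ki}\bar f_{ki}\qquad(j\ne i), \tag{2c}$$

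$$\lambda_i\bar a_i=\sum_{k\ne i}\mu_{ki}\bar e_{ki}+q_{ii}\sum_k\mu_{ki}\bar f_{ki}, \tag{2d}$$

$$(1-\bar a_i)\bar e_{ii}=0, \tag{2e}$$

$$(\bar e,\bar f)\in\mathcal T,\qquad \bar a\in[0,1]^r,\qquad q\text{ is a stochastic matrix}. \tag{2f}$$

Constraints (2b)–(2d) balance the flows of cars. The complementarity constraint (2e) allows idle mass only where availability equals one.

The next two theorems contain Theorems 1 and 2 of Braverman et al. (2019). They are proved in Appendix A.

**Theorem 1.** *Let $(q,\bar e,\bar f,\bar a)$ be feasible for (2), and use the static policy $Q=q$. Suppose that the CTMC has a single recurrent class for every $N$. This holds, in particular, if $P_{ij}>0$ and $q_{ii}>0$ for all $i,j$. Then, as $N\to\infty$,*

$$\bar F^{(N)}\Rightarrow\bar f,\qquad \bar E^{(N)}_{ij}\Rightarrow\bar e_{ij}\quad(i\ne j), \tag{3}$$

$$\bar E^{(N)}_{ii}\Rightarrow0\quad\text{whenever }\bar a_i<1, \tag{4}$$

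$$\sum_{i:\bar a_i=1}\bar E^{(N)}_{ii}\Rightarrow\sum_{i:\bar a_i=1}\bar e_{ii}. \tag{5}$$

*Moreover, $A^{(N)}\to\bar a$. In fact, for all $N$ and $i$,*

$$\big(1-r\sqrt{2/N}\big)\,\bar a_i\le A^{(N)}_i\le\bar a_i. \tag{6}$$

**Theorem 2.** *Let $(q^*,\bar e^*,\bar f^*,\bar a^*)$ be optimal for (2).*

*(a) For every $N$ and every routing policy, possibly state-dependent, under which the CTMC has a single recurrent class,*

$$U(A^{(N)})<U(\bar a^*).$$

*(b) If $q^*$ satisfies the hypothesis of Theorem 1, then $U(A^{(N)})\to U(\bar a^*)$ under the static policy $q^*$.*

**Remark 1.** The original statements of Theorem 1 and Theorem 2(b) require $P_{ij}>0$ and $q_{ii}>0$ for all $i,j$. The weaker hypothesis used here also covers the example in Section 1, where $P_{11}=0$.

## 3. The Stationary Identity

In this section we prepare the two lemmas behind Theorem 1. Fix $N$ and a feasible solution $(q,\bar e,\bar f,\bar a)$. Set $Q=q$, and assume that the CTMC has a single recurrent class.

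### 3.1. Stations and Flows

Call the $2r^2$ coordinates of the state *stations*, and index them by $u,v$. The stations $E_{ii}$ are *regions*, and all others are *roads*. Let $X=(X_u)$ be the unscaled stationary state, and let $\bar x=(\bar e,\bar f)$.

By Table 1, a car leaving $u$ moves to $v$ with a fixed probability $R_{uv}$. Define the fluid flow through $u$ by

$$\gamma_u=\begin{cases}\lambda_i\bar a_i,&u\text{ is region }i,\\ \mu_{ij}\bar x_u,&u\text{ is a road from }i\text{ to }j.\end{cases}$$

Constraints (2b)–(2d) say exactly that

$$\sum_u\gamma_uR_{uv}=\gamma_v\qquad\text{for every station }v. \tag{7}$$

Let $\mathcal J=\{u:\gamma_u>0\}$ and $K=|\mathcal J|\le2r^2$. By (7), a car in $\mathcal J$ never leaves $\mathcal J$. Also, $\bar x_u=0$ for $u\notin\mathcal J$, where for regions we use (2e). Hence $\sum_{u\in\mathcal J}\bar x_u=1$.

A station $u\in\mathcal J$ holding $n$ cars releases one at rate $N\gamma_u\rho_u(n)$, where

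$$\rho_u(n)=\begin{cases}1(n>0)/\bar a_i,&u\text{ is region }i,\\ n/(N\bar x_u),&u\text{ is a road}.\end{cases} \tag{8}$$

Let $\mathcal S_m$ be the set of configurations of $m$ cars, all in $\mathcal J$. Keeping the same functions $\rho_u$ for all $m$, put

$$w(x)=\prod_{u\in\mathcal J}\prod_{n=1}^{x_u}\frac1{\rho_u(n)},\qquad Z_m=\sum_{x\in\mathcal S_m}w(x),\qquad\theta=\frac{Z_{N-1}}{Z_N}.$$

Let $Y$ have distribution $w/Z_{N-1}$ on $\mathcal S_{N-1}$. The first lemma is the classical product form together with the arrival theorem.

**Lemma 1.** *The state $X$ has distribution $w/Z_N$ on $\mathcal S_N$. For every $u\in\mathcal J$ and every function $g$,*

$$\mathbb E\big[\rho_u(X_u)\,g(X)\big]=\theta\,\mathbb E\,g(Y+\delta_u). \tag{9}$$

*Proof.* First let $X$ have distribution $w/Z_N$. We have $\rho_u(0)=0$ and $\rho_u(y_u+1)\,w(y+\delta_u)=w(y)$, so the substitution $x=y+\delta_u$ gives (9). Let $G$ be the generator of the CTMC. Applying (9) to each transition $u\to v$ gives

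$$\mathbb E\,Gg(X)=N\theta\,\mathbb E\sum_{u,v\in\mathcal J}\gamma_uR_{uv}\big[g(Y+\delta_v)-g(Y+\delta_u)\big].$$

The sum vanishes by (7) and $\sum_vR_{uv}=1$. Thus $w/Z_N$ is stationary, and it is the only stationary distribution. $\square$

### 3.2. The Identity

Taking $g=1$ in (9) gives $\mathbb E\rho_u(X_u)=\theta$. In other words,

$$A^{(N)}_i=\theta\bar a_i\ \text{ for every region},\qquad \mathbb EX_u=\theta N\bar x_u\ \text{ for every road}. \tag{10}$$

These equations also hold outside $\mathcal J$, where both sides vanish.

It follows that $\theta\le1$. If some $\bar a_i=1$, then $\theta=A_i^{(N)}$ is a probability. If not, (2e) puts all the mass of $\bar x$ on roads, so $\theta$ is the expected fraction of cars on roads.

For $u\in\mathcal J$, define

$$H_u=\big(\rho_u(X_u)-1\big)\big(X_u-N\bar x_u\big).$$

By (8), and by (2e) in the middle case,

$$H_u=\begin{cases}(X_u-N\bar x_u)^2/(N\bar x_u),&u\text{ is a road},\\ (1/\bar a_i-1)\,X_u,&u\text{ is region }i\text{ and }\bar a_i<1,\\ N\bar x_u\,1(X_u=0),&u\text{ is region }i\text{ and }\bar a_i=1.\end{cases} \tag{11}$$

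In particular, every $H_u$ is nonnegative.

**Lemma 2.** *We have*

$$\sum_{u\in\mathcal J}\mathbb EH_u=(K-1)\,\theta<K. \tag{12}$$

*Proof.* Since $\sum_{u\in\mathcal J}(X_u-N\bar x_u)=0$, the "$-1$" in the definition of $H_u$ contributes nothing to the sum. Apply (9) with $g(x)=x_u-N\bar x_u$, and recall that $Y$ has $N-1$ cars:

$$\sum_{u\in\mathcal J}\mathbb EH_u=\theta\,\mathbb E\sum_{u\in\mathcal J}\big(Y_u+1-N\bar x_u\big)=\theta\,\big((N-1)+K-N\big).$$

The inequality in (12) follows from $\theta\le1$. $\square$

Equation (1) is an instance of (12), with $K=5$ and $\bar a=(3/4,1)$.

## 4. The Fluid Model

The main results do not need the fluid model, but its stability is of independent interest. Dividing departure rates by the flows $\gamma_u$, as in (8), simplifies that question too.

Fix a static policy $Q$, with station routing matrix $R$. A *fluid solution* is a continuous path $x(t)=(e(t),f(t))\in\mathcal T$ such that

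$$x_v(t)=x_v(0)+\sum_uD_u(t)R_{uv}-D_v(t). \tag{13}$$

Here $D_u(t)=\mu_{ij}\int_0^tx_u(s)\,ds$ for a road from $i$ to $j$, and $D_u(t)=\lambda_i(t-I_i(t))$ for region $i$. Each $I_i$ is continuous and nondecreasing, with $I_i(0)=0$ and $\int_0^\infty e_{ii}\,dI_i=0$.

Let $\mathcal E$ be the set of $(\bar e,\bar f)$ such that $(Q,\bar e,\bar f,\bar a)$ is feasible for some $\bar a$. The next result strengthens Theorem 4 of Braverman et al. (2019), which gives convergence without a rate. It is proved in Appendix B.

**Theorem 3.** *Suppose $P_{ij}>0$ and $Q_{ii}>0$ for all $i,j$. Then $\mathcal E$ is nonempty, and there are constants $C,\kappa>0$ such that every fluid solution satisfies*

$$\operatorname{dist}(x(t),\mathcal E)\le C\exp(-\kappa t),\qquad t\ge0.$$

**Remark 2.** Braverman et al. (2019) use an $L_1$ Lyapunov function, and Anselmi et al. (2013) use an entropy for closed networks of single-server stations. Ours is quadratic on roads and linear on regions, like (11). Its derivative is found by the standard Dirichlet form calculation for Markov chains.

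## 5. Conclusions

This paper derived the large-market behavior of a ridesharing network directly from the constraints of the fluid-based optimization. Flow balance gives the product form, conservation of cars evaluates the sum in (12), and complementarity makes its terms nonnegative. Two directions lie outside this argument.

**State-dependent routing:** Lemma 2 relies on the product form. An inequality version for feedback policies could give equally direct performance guarantees for them.

**Time-varying parameters:** Theorem 3 suggests that the fluid model should track its equilibrium set when demand varies slowly. Making this quantitative requires control of how $C$ and $\kappa$ depend on the parameters.

## Appendix A. Proofs of the Main Results

### A.1. Proof of Theorem 1

Suppose first that $P_{ij}>0$ and $q_{ii}>0$ for all $i,j$. With positive probability, a car finishes its current trip, if any, waits at its destination, takes a passenger to region $1$, and stays there, while no other car moves. The state with all cars idle in region $1$ is therefore reachable from every state. Hence there is a single recurrent class, as claimed.

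Now assume only a single recurrent class. Stations outside $\mathcal J$ have $X_u=0=\bar x_u$. For the others, Lemma 2 and nonnegativity give $\mathbb EH_u\le K$. By (11),

$$\mathbb E\Big(\frac{X_u}N-\bar x_u\Big)^2\le\frac{K\bar x_u}N\quad\text{for every road},\qquad \mathbb E\bar E^{(N)}_{ii}\le\frac{K\bar a_i}{N(1-\bar a_i)}\quad\text{if }\bar a_i<1.$$

These bounds prove (3) and (4). Since $X/N$ and $\bar x$ both have total mass one, (5) follows.

For (6), we check that $\mathbb EH_u\ge N\bar x_u(1-\theta)^2$ in each case of (11).

- For a road, this is Jensen's inequality together with (10).
- For a region with $\bar a_i<1$, the right side is zero.
- For a region with $\bar a_i=1$, (10) gives $\mathbb EH_u=N\bar x_u(1-\theta)$, and $0\le1-\theta\le1$.

Summing over $\mathcal J$ and using Lemma 2 gives $N(1-\theta)^2\le K\le2r^2$. Since $A_i^{(N)}=\theta\bar a_i$ and $\theta\le1$, this proves (6). $\square$

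### A.2. Proof of Theorem 2

Part (b) follows from (6), because $U$ is linear. For part (a) we start, as Braverman et al. (2019) do, from flow balance for the stationary means. We then obtain a feasible solution by rescaling.

**Lemma 3.** *Let $q$ be a stochastic matrix. Suppose that a vector $a\ge0$ and nonnegative road masses, not all zero, satisfy (2b)–(2d). Let $\alpha=\max_ia_i$, let $\beta$ be the total road mass, and set $\sigma=1/\max(\alpha,\beta)$. Then (2) has a feasible solution with routing matrix $q$ and $\bar a=\sigma a$.*

*Proof.* Multiply $a$ and the road masses by $\sigma$. This preserves the homogeneous equations (2b)–(2d), and $\sigma a\in[0,1]^r$. Place the remaining mass $1-\sigma\beta\ge0$ idle in one region with $a_i=\alpha$, and leave the other regions empty. If this mass is positive, then $\sigma\alpha=1$, so (2e) holds. $\square$

Fix $N$ and a policy as in part (a). Set

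$$a=A^{(N)},\qquad e=\mathbb E\bar E^{(N)},\qquad f=\mathbb E\bar F^{(N)}.$$

Let $B_i=\sum_k\mu_{ki}\bar F^{(N)}_{ki}$ be the scaled drop-off rate at region $i$. Define a stochastic matrix $q$ by

$$q_{ij}\,\mathbb EB_i=\mathbb E[Q_{ij}B_i],$$

where $Q_{ij}$ is evaluated at the stationary state. If $\mathbb EB_i=0$, take row $i$ to be any probability vector. In steady state, the mean rates into and out of each station agree. By Table 1, these equalities are exactly (2b)–(2d) for $(q,e,f,a)$.

From any state the CTMC can reach a state with no idle car, by letting passengers arrive until none is left. It can also reach a state with an idle car, by letting a car complete its trip and any relocation that follows. The recurrent class therefore contains states of both kinds, and both kinds have positive stationary probability.

In the notation of Lemma 3, this gives $0<\alpha<1$ and $\beta<1$. Hence $\sigma>1$ and $U(a)>0$. By Lemma 3 and optimality,

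$$U(a)<\sigma U(a)=U(\sigma a)\le U(\bar a^*).\qquad\square$$

## Appendix B. Proof of Theorem 3

Throughout, $C$ and $\kappa$ denote positive constants that depend only on $\lambda,\mu,P,Q$. They may change from line to line.

An invariant probability vector of $R$ gives a nonzero solution of (2b)–(2d). Lemma 3 then provides a feasible solution $(Q,\bar e,\bar f,\bar a)$, so $\mathcal E\ne\emptyset$. Define $\bar x$, $\gamma$ and $\mathcal J$ as in Section 3.1.

Under our assumptions, $R$ is irreducible on the set of all stations other than the empty roads with $Q_{ij}=0$. Those roads have no inflow. They therefore form the complement of $\mathcal J$, and their total mass $\varepsilon(t)$ is at most $\exp(-t\min_{i,j}\mu_{ij})$.

Regions are fed only by roads, so $z_i=e_{ii}-\lambda_iI_i$ is Lipschitz with slope at least $-\lambda_i$. Skorokhod's one-dimensional reflection formula gives $\lambda_iI_i(t)=\sup_{s\le t}(-z_i(s))^+$. Thus $I_i$ is $1$-Lipschitz and $x$ is Lipschitz. The statements below hold for almost every $t>0$.

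For $u\in\mathcal J$, put $\eta_u=\dot D_u/\gamma_u\in[0,C]$. On a road, $\eta_u=x_u/\bar x_u$. At region $i$ we have $\eta_u\le1/\bar a_i$, with equality when $e_{ii}>0$. Define

$$V=\sum_{\text{roads }u\in\mathcal J}\frac{(x_u-\bar x_u)^2}{2\bar x_u}+\sum_i\Big(\frac1{\bar a_i}-1\Big)e_{ii}.$$

Since $\dot e_{ii}=0$ when $e_{ii}=0$, we have $\dot V=\sum_{u\in\mathcal J}(\eta_u-1)\dot x_u$. Using (13) and then (7),

$$\dot V\le\sum_{u,v\in\mathcal J}\gamma_uR_{uv}\,\eta_u(\eta_v-\eta_u)+C\varepsilon=-\frac12\sum_{u,v\in\mathcal J}\gamma_uR_{uv}(\eta_u-\eta_v)^2+C\varepsilon.$$

Let $\Delta=\max_u\eta_u-\min_u\eta_u$. By irreducibility, some pair in $\mathcal J$ with $R_{uv}>0$ has $|\eta_u-\eta_v|\ge\Delta/K$. Therefore

$$\dot V\le-\kappa\Delta^2+C\varepsilon. \tag{14}$$

We next bound $V$ in terms of $\Delta$, using two observations.

- We have $\min_u\eta_u\le1$. This is clear if some $\bar a_i=1$. Otherwise, summing over the roads in $\mathcal J$ gives $\sum\bar x_u=1$ and $\sum\eta_u\bar x_u\le1$.
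- We have $\max_u\eta_u\ge1-\varepsilon$. This is clear if some $e_{ii}>0$. Otherwise, the same sums satisfy $\sum\bar x_u\le1$ and $\sum\eta_u\bar x_u=1-\varepsilon$.

Hence $|\eta_u-1|\le\Delta+\varepsilon$ for all $u\in\mathcal J$. A road contributes $\bar x_u(\eta_u-1)^2/2$ to $V$. A region contributes only if $\bar a_i<1$ and $e_{ii}>0$. In that case $\eta_u=1/\bar a_i$, so it contributes at most $(\eta_u-1)^2/(1/\bar a_i-1)$. Thus $V\le C(\Delta^2+\varepsilon)$, and (14) gives

$$\dot V\le-\kappa V+C\varepsilon.$$

By Gronwall's inequality, $V$ decays exponentially, uniformly over initial conditions in $\mathcal T$. All road masses, and all $e_{ii}$ with $\bar a_i<1$, therefore converge exponentially to their values in $\bar x$. By conservation of mass, so does the total idle mass in the regions with $\bar a_i=1$. Every division of the limiting total among those regions gives a point of $\mathcal E$, which proves the theorem. $\square$
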